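# Covert Wireless Communication with Arbitrary Artificial Noise and Collaborating Wardens

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without help, a covert transmitter (Alice) can send only $O(\sqrt n)$ bits to her receiver (Bob) in $n$ uses of a Gaussian channel. Against one warden, one uninformed jammer with random power raises this to $\Theta(n)$. We study $K$ independent uninformed jammers facing $N$ wardens who pool their samples, and we optimize over all codes and all jamming signals. When the jammers are placed at random in the plane, the number of covert bits is almost surely $\Theta(\sqrt n)$ if $K<N$, $\Theta(n^{2/3})$ if $N<K<N(N+1)/2$, and $\Theta(n)$ if $K\ge N(N+1)/2$. A positive covert rate therefore takes a number of jammers quadratic in the number of wardens. The two-thirds law is attained by narrowband lattice jamming and cannot be attained by wideband noise. For an arbitrary network, we give a necessary and sufficient condition for a positive rate. When Bob can cancel the jamming, we determine the covert capacity to within six bits. Finally, we show that a large multi-hop network can deliver the Gupta–Kumar throughput covertly against polynomially many collaborating wardens, however long they listen.

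## I. Introduction

In covert communication, Alice must deliver a message to Bob while a warden remains unable to tell whether she transmitted at all. On additive white Gaussian noise (AWGN) channels she is limited to $O(\sqrt n)$ bits in $n$ channel uses [2]–[4], so her rate vanishes. A natural remedy is artificial noise from friendly nodes that do not know when she transmits.

Soltani, Goeckel, Towsley, Bash and Guha [1] studied this remedy with many friendly nodes and many collaborating wardens. Their jammers send white Gaussian noise of constant power, which increases the coefficient of $\sqrt n$. Their converse for several wardens assumes that only the node closest to each warden is on. Sobers et al. [5] showed that a jammer with *random* power gives a positive rate against one warden. This has been developed for a multi-antenna jammer [6] and for several jammers [7], again against one warden. A multi-antenna warden without a jammer is treated in [8]. Recent work shows that wardens who fuse only energy measurements gain little from their number [9], and that the square root law holds when cancellation leaves the warden a known Gaussian residual [10]. For large networks without artificial noise, the throughput found in [11] vanishes as the wardens' observation time grows.

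These works leave open a question raised in [12] as a step toward covert "shadow networks": can uninformed jammers provide a positive rate against wardens who fully collaborate? We answer it for arbitrary gains and arbitrary jamming strategies.

Let $h_0\in\mathbb R^N$ be the vector of gains from Alice to the $N$ wardens, and let $h_k$ be that of jammer $k$. We prove that the covert capacity is positive **if and only if $h_0h_0^T$ is a linear combination of the matrices $h_kh_k^T$**. Otherwise Alice can send at most $O(n^{2/3})$ bits. If $h_0$ is not a linear combination of the $h_k$, she can send only $O(\sqrt n)$ bits. For jammers placed at random in the plane, with any path-loss exponent, we obtain the following.

| Number of jammers | Wideband jamming | Arbitrary jamming |
|---|---|---|
| $K<N$ | $\Theta(\sqrt n)$ | $\Theta(\sqrt n)$ |
| $N<K<N(N+1)/2$ | $\Theta(\sqrt n)$ | $\Theta(n^{2/3})$ |
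| $K\ge N(N+1)/2$ | $\Theta(n)$ | $\Theta(n)$ |

One boundary case is not fully settled. For $K=N\ge2$ the rate is zero, and the order is $\Theta(n^{2/3})$ if Bob can cancel the jamming. Without cancellation we prove only that it lies between $\sqrt n$ and $n^{2/3}$.

Several ingredients come from earlier work. Random jamming power is from [5]. That a covariance matrix can resolve quadratically many independent sources is known in array processing [13] and activity detection [14]. Aligning lattice jamming at the intended receiver is a technique from secrecy [15]. Diophantine arguments for alignment appear in [16], and lattice smoothing in [17]. Our converse uses one quadratic detector, which works against jammers of every distribution and temporal structure.

Section II gives the model. Section III treats wideband jamming at every blocklength, and Section IV treats arbitrary jamming. Section V covers random and multi-hop networks. Sections VI and VII contain the discussion and conclusion.

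## II. System Model, Definitions, and Metrics

### A. System Model

Alice sends $x\in\mathbb R^n$, and jammer $k$ sends $s_k\in\mathbb R^n$. The wardens pool their samples in an $N\times n$ matrix $W$, and Bob observes $y$:
$$W=h_0x^T+\sum_{k=1}^K h_ks_k^T+Z,\qquad y=g_0x+\sum_{k=1}^K g_ks_k+z.\tag{1}$$
The entries of $Z$ and $z$ are independent $\mathcal N(0,1)$ variables. The gains are known to everyone and absorb the power limits and noise levels. We assume $h_0\ne0$ and $g_0\neq0$. A jammer radiates one waveform, so its contributions at different wardens are correlated. In [1] they are treated as independent.

The jammers are *uninformed*. Their signals are independent of one another, of the noise, and of Alice's message and key. They have the same law whether or not Alice transmits. The only other constraint is
$$\mathbb E\|s_k\|^4\le n^2,\tag{2}$$
which holds, for example, if the average power over the block never exceeds one. The laws may depend on $n$ and on the network, and the wardens know them.

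We call the jamming *wideband* if $R_k:=\mathrm{Cov}(s_k)\preceq I$ for all $k$. This includes the white noise of constant or random power used in [1] and [5].

We say that Bob *can cancel the jamming* if he is given $s_1,\dots,s_K$. We do not assume this unless we say so, but all our converses allow it. Set $\sigma^2=1$ if he can, and $\sigma^2=1+\sum_{k\ge1}g_k^2$ otherwise.

### B. Definitions

Under $H_0$, Alice is silent and $x=0$. Under $H_1$, $x$ is a function of a message, uniform on $Q$ values, and of an independent secret key shared with Bob. The key has unlimited length and includes any randomness that Alice uses. We place no power limit on her. Let $\mathbb P_0$ and $\mathbb P_1$ be the two laws of $W$.

**Definition 1 (Covertness).** A scheme is covert if the total variation distance satisfies $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\le\delta$. Equivalently, every test has $\mathbb P_{\rm FA}+\mathbb P_{\rm MD}\ge1-\delta$.

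**Definition 2 (Reliability).** A scheme is reliable if Bob's average error probability is at most $\zeta$.

Fix $\delta,\zeta>0$ with $\delta+\zeta<1$, and put $\eta=(1-\delta-\zeta)/2$. Let $L_n$ be the supremum of $\log Q$ over covert and reliable schemes, where $\log$ has base two. Let $L_n^{\rm wb}$ be the same supremum with wideband jamming. The covert capacity is $C_\delta=\lim_{\zeta\to0}\limsup_n L_n/n$.

Write
$$D=\frac{N(N+1)}2,\qquad \Phi_k=h_kh_k^T,\qquad \Sigma=I+\sum_{k=1}^K\Phi_k.$$
Sums and spans over $k$ exclude $k=0$. The following quantity measures how well the jammers can imitate Alice:
$$J_n=\min_{c\in\mathbb R^K}\Big\{\|c\|^2+n\Big\|\Sigma^{-1/2}\Big(\Phi_0-\sum_kc_k\Phi_k\Big)\Sigma^{-1/2}\Big\|_F^2\Big\}.\tag{3}$$
Let $J_\infty=\min\{\|c\|^2:\sum_kc_k\Phi_k=\Phi_0\}$, with $J_\infty=\infty$ if there is no such $c$. Then $J_n\le J_\infty$. For a fixed network, $J_n=O(n)$ always, and $J_n=\Theta(n)$ if $J_\infty=\infty$.

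We also use the dual form, in which $A$ ranges over symmetric matrices:
$$\frac1{J_n}=\min_{A:\,h_0^TAh_0=1}\Big\{\sum_k(h_k^TAh_k)^2+\frac1n\mathrm{tr}(A\Sigma A\Sigma)\Big\}.\tag{4}$$
To verify it, let $\tilde\Phi_k=\Sigma^{-1/2}\Phi_k\Sigma^{-1/2}$, and consider the operator $\mathcal M=n^{-1}\mathrm{Id}+\sum_k\tilde\Phi_k\otimes\tilde\Phi_k$ on symmetric matrices. Solving the least-squares problem (3) gives $J_n=\langle\tilde\Phi_0,\mathcal M^{-1}\tilde\Phi_0\rangle$. Its reciprocal is the minimum of $\langle\tilde A,\mathcal M\tilde A\rangle$ subject to $\langle\tilde A,\tilde\Phi_0\rangle=1$. Substituting $\tilde A=\Sigma^{1/2}A\Sigma^{1/2}$ gives (4).

## III. Wideband Jamming Scenario

All our converses use the detector $\mathrm{tr}(A\bar WB\bar W^T)$, where $\bar W$ is $W$ minus its mean under $H_0$. The spatial matrix $A$ suppresses fluctuations in the jammers' powers. The temporal matrix $B$ discounts directions in which the jammers concentrate energy. The next lemma is proved in Appendix A.

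**Lemma 1.** *Let $A$ be symmetric with $h_0^TAh_0=1$. Let $\rho\ge1$ and $0\prec B\preceq I$ satisfy $B^{1/2}R_kB^{1/2}\preceq\rho I$ for all $k$. Put*
$$v^2=16n^2\sum_k(h_k^TAh_k)^2+2\rho n\,\mathrm{tr}(A\Sigma A\Sigma),\qquad \omega=\rho\,h_0^TA\Sigma Ah_0.\tag{5}$$
*Every covert and reliable scheme satisfies*
$$\Big(1-\frac\zeta\alpha\Big)\log Q\le\frac n2\log\Big(1+\frac{g_0^2u}n\Big)+\frac12\log\det B^{-1}+\log\frac2\alpha\tag{6}$$
*for each of the following choices:*

*(a) $u=64(v+\omega)/\eta$ and $\alpha=\zeta+\eta$;*

*(b) $u=30\delta v+12\omega$ and $\alpha=5/9$, provided that $u\le2v$ and $\zeta<5/9$.*

The constants in our first theorem do not depend on the network. Hence $K$, $N$ and the gains may vary with $n$, as they do in [1].

**Theorem 1.** *For every network and every $n$,*
$$\frac n2\log\Big(1+\frac{\delta g_0^2}{32\sigma^2\sqrt{J_n}}\Big)-\log\frac1\zeta\ \le\ L_n^{\rm wb}\ \le\ \Big(1+\frac\zeta\eta\Big)\Big[\frac n2\log\Big(1+\frac{350g_0^2}{\eta\sqrt{J_n}}\Big)+\log\frac2\eta\Big].$$
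*For a fixed network, $L_n^{\rm wb}=\Theta(n)$ if $\Phi_0\in\mathrm{span}\{\Phi_k\}$, and $L_n^{\rm wb}=\Theta(\sqrt n)$ otherwise.*

**Proof.** *(Achievability)*

**Construction:** Jammer $k$ independently draws a power $\theta_k$ from the density $8\cos^2(4\pi(\theta-3/8))$ on $[1/4,1/2]$. It then sends i.i.d. $\mathcal N(0,\theta_k)$ symbols. This is wideband, and $\mathbb E\|s_k\|^4\le(n^2+2n)/4\le n^2$. The key is a codebook with i.i.d. $\mathcal N(0,p)$ entries, where $p=\delta/(16\sqrt{J_n})$. Bob uses minimum-distance decoding.

**Analysis:** *(Covertness)* We show in Appendix B that a vector $\theta$ of independent powers with this density, in any dimension, satisfies
$$\mathrm{TV}(\theta,\theta+\vartheta)\le4\pi\|\vartheta\|\quad\text{for every fixed }\vartheta.\tag{7}$$
Let $c$ attain (3). Put $M=\Phi_0-\sum_kc_k\Phi_k$, $\tilde M=\Sigma^{-1/2}M\Sigma^{-1/2}$ and $\Sigma_\theta=I+\sum_k\theta_k\Phi_k$. Given $\theta$, the columns of $W$ are i.i.d. centered Gaussian. Their covariance is $\Sigma_\theta$ under $H_0$, and
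$$\Sigma_\theta+p\Phi_0=\Sigma_{\theta+pc}+pM$$
under $H_1$.

Since $p|c_k|\le1/16$, we have $\Sigma_{\theta+pc}\succeq\Sigma/8$. Let $\mathbb P'$ be the law of $W$ when the conditional covariance is $\Sigma_{\theta+pc}$. By (7) and data processing, $\mathrm{TV}(\mathbb P_0,\mathbb P')\le4\pi p\|c\|$.

The eigenvalues $\mu_i$ of $p\Sigma_{\theta+pc}^{-1/2}M\Sigma_{\theta+pc}^{-1/2}$ satisfy $\sum_i\mu_i^2\le64p^2\|\tilde M\|_F^2\le1/4$. Given $\theta$, the relative entropy of $\mathbb P_1$ with respect to $\mathbb P'$, in nats, is therefore
$$\frac n2\sum_i\big(\mu_i-\ln(1+\mu_i)\big)\le\frac n2\sum_i\mu_i^2.$$
Pinsker's inequality and averaging over $\theta$ give $\mathrm{TV}(\mathbb P_1,\mathbb P')\le4p\sqrt n\|\tilde M\|_F$. By the triangle and Cauchy–Schwarz inequalities,
$$\mathrm{TV}(\mathbb P_0,\mathbb P_1)\le4\sqrt{\pi^2+1}\;p\sqrt{J_n}\le\delta.$$

*(Reliability)* Given $\theta$, Bob's noise is white Gaussian with variance at most $\sigma^2$. He prefers a codeword $x'$ to the true one $x$ with probability at most $\exp(-g_0^2\|x-x'\|^2/8\sigma^2)$. Averaging over the codebook, as in [2], bounds his error probability by
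$$(Q-1)\Big(1+\frac{g_0^2p}{2\sigma^2}\Big)^{-n/2}.\tag{8}$$

*(Number of Covert Bits)* The choice $Q=\lceil\zeta(1+g_0^2p/2\sigma^2)^{n/2}\rceil$ gives the lower bound.

*(Converse)* Apply Lemma 1(a) with $B=I$, $\rho=1$ and the minimizer $A$ of (4). Then $v\le4n/\sqrt{J_n}$. With $q=h_0^T\Sigma^{-1}h_0$,
$$\omega\le q\,\mathrm{tr}(A\Sigma A\Sigma)\le qn/J_n.$$
To bound $q$, insert the matrix $\Sigma^{-1}\Phi_0\Sigma^{-1}/q^2$ in (4). Since $\sum_k(h_k^T\Sigma^{-1}h_0)^2\le q$, this gives $1/J_n\le(1+1/n)/q^2$. Hence $q\le\sqrt{2J_n}$ and $\omega\le\sqrt2\,n/\sqrt{J_n}$. Thus $u\le350n/(\eta\sqrt{J_n})$, and (6) gives the upper bound. $\square$

## IV. Arbitrary Jamming Scenario

We now fix the network and allow every jamming law that satisfies (2).

### A. Scaling Laws

Suppose that the jammers put all their energy into $d$ of the $n$ dimensions. Their power per dimension is then of order $n/d$. If the wardens cannot null them, Alice can hide a power of order $n/d^{3/2}$ in each of these dimensions. This is of order one when $d=n^{2/3}$.

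To use that power, Bob must remove jamming that is far stronger than Alice's signal. He can do so without knowing the jamming under the following condition, which Section V shows to be typical.

**Definition 3.** The network *permits alignment* if there are a set $\mathcal T$ of jammers, a vector $\beta\in\mathbb R^{\mathcal T}$ and constants $a,a'>0$ such that $h_0\in\mathrm{span}\{h_k:k\in\mathcal T\}$, $\sum_{k\in\mathcal T}\beta_kh_k=0$, and
$$\Big|\sum_{k\in\mathcal T}j_k\beta_kg_k\Big|\ge a'\|j\|^{-a}\quad\text{for all nonzero }j\in\mathbb Z^{\mathcal T}.\tag{9}$$

**Theorem 2.1.** *For every network, exactly one of the following cases holds.*

1. *$h_0\notin\mathrm{span}\{h_k\}$. Then $L_n=\Theta(\sqrt n)$.*
2. *$h_0\in\mathrm{span}\{h_k\}$ but $\Phi_0\notin\mathrm{span}\{\Phi_k\}$. Then $L_n=\Omega(\sqrt n)$ and $L_n=O(n^{2/3})$. If the network permits alignment, or if Bob can cancel the jamming, then $L_n=\Theta(n^{2/3})$.*
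3. *$\Phi_0\in\mathrm{span}\{\Phi_k\}$. Then $L_n=\Theta(n)$.*

**Proof.** The cases are exclusive because $\Phi_0\in\mathrm{span}\{\Phi_k\}$ implies $h_0\in\mathrm{span}\{h_k\}$.

*(Achievability)* Theorem 1 gives the lower bounds of order $\sqrt n$ and $n$. It remains to achieve $n^{2/3}$ in case 2. Assume first that the network permits alignment.

**Construction:** Only the jammers in $\mathcal T$ transmit. Let $H$ have columns $h_k$, $k\in\mathcal T$, and write $h_0=Hb$. Set
$$d=\Big\lfloor\Big(\frac{\delta n}{4\|b\|^2}\Big)^{2/3}\Big\rfloor,\qquad\lambda=\frac n{4d},\qquad\Delta=4|g_0|.$$
Take $n$ large enough that $1\le d\le n$ and $\lambda\ge1$. All parties use the same $d$ orthonormal vectors in $\mathbb R^n$, for example normalized pulses of length $\lfloor n/d\rfloor$ with disjoint supports. In the orthogonal complement, the wardens see only receiver noise.

The key is a codebook with i.i.d. uniform $\pm1$ coordinates $X_i$. Jammer $k$ draws its $d$ coordinates independently from $(\Delta/g_k)\mathbb Z$, giving the point $s$ probability proportional to $e^{-s^2/2\lambda}$. Note that (9) forces $g_k\ne0$. Appendix C shows that these signals satisfy (2).

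**Analysis:** *(Covertness)* Let $\mathbb P_0'$ and $\mathbb P_1'$ be the laws of $W$ when the lattice symbols are replaced by $\mathcal N(0,\lambda)$ symbols. Put
$$q_\lambda=h_0^T(I+\lambda HH^T)^{-1}h_0\le\|b\|^2/\lambda.$$
Then $dq_\lambda^2\le\delta^2$. Each coordinate contributes a factor $\mathbb E\,e^{q_\lambda XX'}=\cosh q_\lambda$ to $1+\chi^2(\mathbb P_1'\|\mathbb P_0')$, where $X,X'$ are independent signs. Therefore
$$\chi^2(\mathbb P_1'\|\mathbb P_0')=(\cosh q_\lambda)^d-1\le e^{\delta^2/2}-1\le\delta^2,$$
and $\mathrm{TV}(\mathbb P_0',\mathbb P_1')\le\delta/2$.

The wardens cannot see the lattice structure. Specifically, Appendix C uses (9) to show that
$$\mathrm{TV}(\mathbb P_i,\mathbb P_i')\to0,\qquad i=0,1.\tag{10}$$
The scheme is therefore covert for large $n$.

*(Reliability)* At Bob, every jamming symbol is a multiple of $\Delta$. Reducing his $i$th coordinate modulo $\Delta$ leaves $g_0X_i+z_i \bmod\Delta$. This is a memoryless binary-input channel that does not depend on $n$. Its two output laws differ, since the conditional mean of $\sin(2\pi(g_0X_i+z_i)/\Delta)$ is $\mathrm{sgn}(g_0)X_ie^{-2\pi^2/\Delta^2}$. Its mutual information under uniform inputs is thus a positive constant.

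*(Number of Covert Bits)* By the random coding theorem, Bob receives $\Omega(d)=\Omega(n^{2/3})$ bits with vanishing error probability. If Bob can cancel the jamming, we instead let all jammers send $\mathcal N(0,\lambda)$ symbols. This satisfies (2), and neither (9) nor (10) is needed.

*(Converse)* In case 1, the wardens project onto a unit vector orthogonal to every $h_k$ but not to $h_0$. Give Bob the jamming signals. What remains is a network with one warden and no jammer, so Theorem 1 gives $L_n=O(\sqrt n)$.

For the other cases, take any jamming strategy and set
$$R=\sum_kR_k,\qquad\rho=n^{1/3},\qquad B=(I+R/\rho)^{-1}.\tag{11}$$
Then $B^{1/2}R_kB^{1/2}\preceq R(I+R/\rho)^{-1}\preceq\rho I$, so Lemma 1 applies. Also,
$$\ln\det B^{-1}\le\mathrm{tr}(R)/\rho\le Kn^{2/3}.$$

In case 2, there is a symmetric $A$ with $h_0^TAh_0=1$ and $h_k^TAh_k=0$ for all $k\geq1$. For this $A$, (5) gives $v=O(n^{2/3})$ and $\omega=O(n^{1/3})$. Lemma 1(a) yields $L_n=O(n^{2/3})$.

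In case 3, any fixed $A$ with $h_0^TAh_0=1$ gives $v+\omega=O(n)$, and so $L_n=O(n)$. $\square$

### B. Covert Capacity

**Theorem 2.2.** *For every network and every $\delta\le1/20$,*
$$\frac12\log\Big(1+\frac{\delta g_0^2}{32\sigma^2\sqrt{J_\infty}}\Big)\le C_\delta\le\frac12\log\Big(1+\frac{120\,\delta g_0^2}{\sqrt{J_\infty}}\Big).$$
*The bounds differ by less than $6+\frac12\log\sigma^2$ bits, and by a factor of at most $3840\sigma^2$.*

**Proof.** If $J_\infty=\infty$, Theorem 2.1 gives $C_\delta=0$. Assume that $J_\infty<\infty$.

*(Achievability)* Apply Theorem 1 with $J_n\le J_\infty$.

*(Converse)* The minimum-norm solution of $\sum_kc_k\Phi_k=\Phi_0$ lies in the range of the adjoint map. That is, $c_k=h_k^TA'h_k$ for some symmetric $A'$. It follows that $h_0^TA'h_0=\|c\|^2=J_\infty$.

Take $A=A'/J_\infty$, so that $\sum_k(h_k^TAh_k)^2=1/J_\infty$, and use (11). Then $v/n\to4/\sqrt{J_\infty}$ and $\omega=o(n)$. For large $n$, the choice in Lemma 1(b) satisfies $u\le2v$, and $u/n\to120\delta/\sqrt{J_\infty}$. Divide (6) by $n$, then let $n\to\infty$ and $\zeta\to0$. $\square$

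## V. Random Network Scenario

We now use the propagation model of [1]. Let the wardens $w_1,\dots,w_N$, Alice $f_0$ and Bob $f_{\rm b}$ be distinct points of the plane. For a path-loss exponent $\gamma>0$, a transmitter at $f$ has gains
$$h(f)=\big(|f-w_i|^{-\gamma/2}\big)_{i=1}^N,\qquad g(f)=|f-f_{\rm b}|^{-\gamma/2}.$$
Positive factors for power and noise levels do not affect the arguments, so we omit them. The jammer positions $f_1,\dots,f_K$ are i.i.d. with a density. This includes a Poisson process on a bounded region, conditioned on its number of points.

The following lemma is proved in Appendix D.

**Lemma 2.** *For every nonzero symmetric $A$, the zeros of $f\mapsto h(f)^TAh(f)$ form a set of Lebesgue measure zero.*

### A. Number of Jammers Required

**Theorem 3.1.** *For every such placement of Alice, Bob and the wardens, almost surely,*
$$L_n=\begin{cases}\Theta(\sqrt n),&K<N,\\ \Theta(n^{2/3}),&N<K<D,\\ \Theta(n),&K\ge D.\end{cases}$$
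*If $K=N\ge2$, case 2 of Theorem 2.1 holds almost surely. With wideband jamming, $L_n^{\rm wb}=\Theta(\sqrt n)$ almost surely for every $K<D$.*

**Proof.** By Lemma 2, each $\Phi_k$ almost surely avoids any given proper subspace of the $D$-dimensional space of symmetric matrices. Taking $A$ of rank one shows that each $h_k$ almost surely avoids any given proper subspace of $\mathbb R^N$.

Add the jammers one at a time. Almost surely, $\Phi_0,\dots,\Phi_K$ are linearly independent if $K<D$, and $\Phi_1,\dots,\Phi_D$ form a basis if $K\ge D$. Likewise, $h_0,\dots,h_K$ are linearly independent if $K<N$, and $h_1,\dots,h_N$ form a basis if $K\ge N$.

Appendix E shows that the network almost surely permits alignment when $K>N$. Theorems 1 and 2.1 now give the result. $\square$

### B. Covert Power

By Theorem 2.2, the power that Alice can use at a positive rate has order $\delta/\sqrt{J_\infty}$. We next estimate this quantity.

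**Theorem 3.2.** *(a) Suppose that the positions of Alice and the jammers are i.i.d. Let $0<\tau<1$ and $K+1\ge2D/\tau$. For any fixed wardens and any propagation law, with probability at least $1-\tau$,*
$$J_\infty\le\frac{2D}{\tau(K+1)}.$$

*(b) Let the jammers be uniform on the unit square, with $N\ge4$ fixed and $\gamma<4$. For almost every position of Alice, $J_\infty=\Theta(1/K)$ almost surely as $K\to\infty$.*

The scheme of Theorem 1 remains covert if $J_n$ is replaced by any upper bound on it. By (a), Alice can therefore use power of order $\delta\sqrt K/N$ for fixed $\tau$, and no friendly node needs to know where the wardens are. Under the conditions of (b), no jamming strategy improves on the growth $\sqrt K$ at a positive rate. This contrasts with the gain $K^{\gamma/2}$ found in [1] for the square root regime.

**Proof.** (a) Consider the linear map $(c_0,\dots,c_K)\mapsto\sum_{k=0}^Kc_k\Phi_k$. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of its kernel. Then $\mathrm{tr}\,\Pi\le D$, so exchangeability gives $\mathbb E\,\Pi_{00}\le D/(K+1)$. By Markov's inequality, with probability at least $1-\tau$,
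$$\Pi_{00}\le\frac{D}{\tau(K+1)}\le\frac12.$$
Column $0$ of $I-\Pi$ lies in the kernel. Its entry $0$ and its squared norm both equal $1-\Pi_{00}$. Dividing by that entry expresses $\Phi_0$ through the other $\Phi_k$, and gives $J_\infty\le\Pi_{00}/(1-\Pi_{00})\le2\Pi_{00}$.

(b) Fix a closed disk in the square that contains no warden. By the strong law and Lemma 2, the sum of $K^{-1}\Phi_k\otimes\Phi_k$ over jammers in this disk converges to a positive definite operator. Hence $J_\infty=O(1/K)$.

For the lower bound, choose a symmetric $A\ne0$ with zero diagonal such that
$$\sum_{j\ne i}A_{ij}|w_i-w_j|^{-\gamma/2}=0\quad\text{for each }i.$$
This is possible because $N(N-1)/2>N$. Near $w_i$, we have $h(f)^TAh(f)=O(1+|f-w_i|^{1-\gamma/2})$, which is square integrable for $\gamma<4$. The strong law gives $\sum_k(h_k^TAh_k)^2=O(K)$. By Cauchy–Schwarz,
$$J_\infty\ge\frac{(h_0^TAh_0)^2}{\sum_k(h_k^TAh_k)^2}.$$
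The numerator is positive for almost every $f_0$, by Lemma 2. $\square$

### C. Multi-Hop Networks

Place $m$ nodes independently and uniformly in the unit square. Each is the source of one flow and the destination of one flow. Gains are $(\text{distance})^{-\gamma/2}$ with $\gamma>2$, and receiver noise has unit variance.

Some nodes are chosen as uninformed jammers. The others are silent under $H_0$ and carry the traffic under $H_1$. Each link has its own secret key, and no receiver cancels the jamming. The wardens are at arbitrary known points distinct from the nodes.

**Theorem 3.3.** *Let $\kappa<(\gamma-2)/(4\gamma+6)$ and $N\le m^\kappa$. With probability tending to one as $m\to\infty$, there is a choice of at most $D$ jammers for which all but $o(m)$ flows achieve*
$$\Omega\big(1/\sqrt{m\log m}\big)$$
*bits per channel use. The whole network is covert for every $n$, and the error probability tends to zero as $n\to\infty$.*

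This is the per-flow rate of the multi-hop scheme of Gupta and Kumar [18], which has no covertness constraint.

**Proof.**

**Construction:** Divide the square into cells of side $\ell=\Theta(\sqrt{(\log m)/m})$. For a suitable constant, the Chernoff bound shows that every cell contains $\Theta(\log m)$ nodes with probability tending to one. Color the cells periodically with a $5\times5$ pattern. Divide time into frames of $T=\Theta(\log m)$ equal slots. Give each node one slot, so that nodes sharing a slot lie in different cells of the same color.

Let $\Phi_j$ be the matrix $hh^T$ of node $j$. As jammers, choose nodes whose matrices form a basis of maximum volume for the span of all the $\Phi_j$. This is the barycentric spanner of [19]. There are at most $D$ jammers, and Cramer's rule gives
$$\Phi_j=\sum_kc_{jk}\Phi_k,\qquad|c_{jk}|\le1.$$

Jammer $k$ draws independent powers $\theta_{k,1},\dots,\theta_{k,T}$ as in Theorem 1. It sends white Gaussian noise of power $\theta_{k,t}$ in slot $t$ of every frame. Under $H_1$, every other node transmits throughout its own slot with power
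$$p=\frac{\delta}{16m\sqrt{DT}}.$$
It uses a fresh secret Gaussian codebook for each transmission, and sends dummy data when idle.

**Analysis:** *(Covertness)* Each transmitted word is i.i.d. Gaussian and independent of the past, whatever data it carries. In slot $t$, the traffic therefore adds $\sum_k\vartheta_{k,t}\Phi_k$ to the wardens' covariance, where $|\vartheta_{k,t}|\le pm$. Thus $\mathbb P_1$ is obtained from $\mathbb P_0$ by shifting $\theta$ by a vector of norm at most $pm\sqrt{DT}=\delta/16$. By (7), the scheme is covert.

*(Reliability)* Let $r=\ell(D/p)^{1/\gamma}$, so that $r\ge\ell$. Up to logarithmic factors,
$$Dr=D^{1+3/(2\gamma)}m^{1/\gamma-1/2}.$$
This tends to zero because $D\le m^{2\kappa}$.

Call a row or column of cells *blocked* if it comes within distance $r$ of a jammer. There are $O(Dr/\ell)$ blocked rows and columns, each containing $O(m\ell)$ nodes. Discard every flow whose source is in a blocked row or whose destination is in a blocked column. This discards $O(mDr)=o(m)$ flows.

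Route each remaining flow along its source's row and then along its destination's column, one cell at a time. At each receiver:

- The desired signal has power at least $p(3\ell)^{-\gamma}$.
- The jamming has power at most $Dr^{-\gamma}=p\ell^{-\gamma}$.
- The receiver noise has power $1\le p\ell^{-\gamma}$, since $r\le1$ for large $m$.
- The other traffic has power at most $\sum_{i\ge1}8ip((5i-2)\ell)^{-\gamma}=O(p\ell^{-\gamma})$.

By (8), every hop supports a constant rate during its slot. We decode and forward, with a number of frames much larger than the route lengths, and let the slot length grow.

*(Number of Covert Bits)* Each cell carries $O(m\ell)$ flows. Dividing them evenly among its nodes gives $O(\sqrt{m/\log m})$ flows per node. Each node transmits for a fraction $1/T$ of the time, which gives the stated rate. $\square$

## VI. Discussion

### A. The case $K=N$

With one jammer per warden, the wardens can generically separate all the jammers by matrix inversion. The vector $\beta$ of Definition 3 then does not exist. For $N\ge2$ we do not know the exact order of $L_n$ when the jamming is arbitrary and Bob cannot cancel it. The threshold for a positive rate is unaffected.

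### B. Assumptions on the jammers and the wardens

The converses use the independence of the jammers from one another and from Alice's signal. They do not cover jammers that share a waveform, or a transmitter that knows the interference, as in [20]. They also assume that the wardens know the gains and pool their samples, as in [1]. The achievability results hold against any weaker wardens. The $n^{2/3}$ scheme needs precise knowledge of the gains $g_k$.

### C. Remaining gaps

Without cancellation, the bounds of Theorem 2.2 can differ by the additional term $\frac12\log\sigma^2$. Theorem 3.3 is an achievability result, and we do not claim that its range of $\kappa$ is optimal.

## VII. Conclusion

Independent uninformed jammers give Alice a positive covert rate exactly when changes in their powers can imitate her contribution to the wardens' covariance matrix. In a random planar network with $N$ wardens, this takes $N(N+1)/2$ jammers. With fewer, no code or jamming signal carries more than $O(n^{2/3})$ bits, and lattice jamming attains this order once the jammers outnumber the wardens. The same covariance argument hides the traffic of an entire multi-hop network at a rate that does not decay with the observation time.

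## Appendix

### A. Proof of Lemma 1

We first compute the moments of the detector. We then show that covertness limits $\mathcal E:=x^TBx$, and finally bound the number of messages.

*Moments.* For $j\le K$, put $\xi_j=s_j-\mathbb Es_j$. For $j=K+i$, let $\xi_j$ be row $i$ of $Z$, let $h_j$ be the $i$th standard basis vector, and let $R_j=I$. In this appendix, $j$ and $l$ range over $1,\dots,K+N$.

The $\xi_j$ are independent and centered, with $\mathrm{tr}R_j\le n$ and $B^{1/2}R_jB^{1/2}\preceq\rho I$. Moreover,
$$\bar W=h_0x^T+\sum_jh_j\xi_j^T,\qquad\Sigma=\sum_jh_jh_j^T.$$
With $a_{jl}=h_j^TAh_l$, the detector under $H_0$ equals
$$\sum_ja_{jj}\,\xi_j^TB\xi_j+2\sum_{j<l}a_{jl}\,\xi_j^TB\xi_l.$$
Its terms are pairwise uncorrelated. Indeed, two distinct terms are either independent, or their product is linear in some centered $\xi_j$. Their variances are bounded as follows:

- For a jammer, (2) gives $\mathrm{Var}(\xi_j^TB\xi_j)\le\mathbb E\|\xi_j\|^4\le16n^2$.
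- For a noise row, $\mathrm{Var}(\xi_j^TB\xi_j)=2\,\mathrm{tr}B^2\le2\rho n$.
- For $j\ne l$, $\mathrm{Var}(\xi_j^TB\xi_l)=\mathrm{tr}(BR_jBR_l)\le\rho\,\mathrm{tr}(BR_l)\le\rho n$.

Since $\sum_{j,l}a_{jl}^2=\mathrm{tr}(A\Sigma A\Sigma)$, the total variance is at most $v^2$.

Subtract the null mean from the detector. The result is a centered variable $U$ under $H_0$, and $U+\mathcal E+V$ under $H_1$, where
$$V=2\sum_j(h_0^TAh_j)\,x^TB\xi_j.$$
Here $U$ is independent of $x$, and
$$\mathbb EU^2\le v^2,\qquad\mathbb E[V^2\mid x]=4\sum_j(h_0^TAh_j)^2\,x^TBR_jBx\le4\omega\mathcal E.$$

*Choice (a).* Let the wardens raise an alarm when the centered detector exceeds $u/2$. Then $\mathbb P_{\rm FA}\le4v^2/u^2$. Given $x$ with $\mathcal E>u$, a miss requires $U+V\le-\mathcal E/2$. This has probability at most
$$\frac{8(v^2+4\omega\mathcal E)}{\mathcal E^2}\le\frac{8v^2}{u^2}+\frac{32\omega}u.$$
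Covertness therefore implies
$$\mathbb P(\mathcal E>u)\le\delta+\frac{12v^2}{u^2}+\frac{32\omega}u\le\delta+\eta=1-\alpha.$$

*Choice (b).* Let $\psi(t)=\min\{\max\{t+2v,0\},5v\}$. This function is nondecreasing and 1-Lipschitz. Covertness gives
$$\mathbb E\psi(U+\mathcal E+V)-\mathbb E\psi(U)\le5v\delta.$$
For $\mathcal E>0$, the negative part of $\mathcal E/2+V$ is at most $V^2/(2\mathcal E)$, whose mean is at most $2\omega$. For $\mathcal E=0$, we have $V=0$. Hence
$$\mathbb E\big[\psi(U+\mathcal E/2)-\psi(U)\big]\le5v\delta+2\omega.$$
The difference inside the expectation is nonnegative. It is at least $\min\{\mathcal E/2,v\}$ on the event $|U|\le2v$, which has probability at least $3/4$ and is independent of $\mathcal E$. Thus
$$\mathbb E\min\{\mathcal E,2v\}\le\tfrac83(5v\delta+2\omega)=\tfrac49u.$$
Since $u\le2v$, Markov's inequality gives $\mathbb P(\mathcal E>u)\le4/9=1-\alpha$.

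*Number of messages.* In both cases, the event $\mathcal G=\{\mathcal E\le u\}$ has probability at least $\alpha$. It is determined by the message $\mathsf m$ and the key $\mathsf k$. Give Bob the jamming signals, so that he effectively observes $y'=g_0x+z$.

We have $\mathbb P(\mathsf m=i\mid\mathsf k,\mathcal G)\le1/(Q\,\mathbb P(\mathcal G\mid\mathsf k))$ and $\mathbb E[1/\mathbb P(\mathcal G\mid\mathsf k)\mid\mathcal G]\le1/\alpha$. Jensen's inequality gives
$$H(\mathsf m\mid\mathsf k,\mathcal G)\ge\log Q+\log\alpha.$$
Fano's inequality gives
$$H(\mathsf m\mid y',\mathsf k,\mathcal G)\le1+(\zeta/\alpha)\log Q.$$

Put $t=1+g_0^2u/n$. The information $I(\mathsf m;y'\mid\mathsf k,\mathcal G)$ is at most the conditional mean of the relative entropy of $\mathcal N(g_0x,I)$ with respect to $\mathcal N(0,tB^{-1})$. In nats, that relative entropy is
$$\frac12\Big(\frac{\mathrm{tr}B+g_0^2\mathcal E}{t}-n+n\ln t+\ln\det B^{-1}\Big).$$
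On $\mathcal G$, the first fraction is at most $n$. Combining the three bounds proves (6). $\square$

### B. Proof of (7)

Let $\varphi$ be the square root of the density of one power. It is absolutely continuous on $\mathbb R$, with $\int\varphi\varphi'=0$ and $\int(\varphi')^2=16\pi^2$. Put $F(\theta)=\prod_k\varphi(\theta_k)$. The partial derivatives of $F$ are orthogonal in $L^2$, and each has norm $4\pi$. By Cauchy–Schwarz, and then by integrating along the shift,
$$\mathrm{TV}(\theta,\theta+\vartheta)\le\|F(\cdot-\vartheta)-F\|_2\le\|\vartheta\cdot\nabla F\|_2=4\pi\|\vartheta\|.\qquad\square$$

### C. Proof of (10) and of the power constraint

Let $\Lambda=\prod_{k\in\mathcal T}(\Delta/g_k)\mathbb Z$. Its dual frequencies are the vectors $\nu=(2\pi/\Delta)(g_kj_k)_k$ with $j\in\mathbb Z^{\mathcal T}$. Write $\phi_\Gamma$ for the $\mathcal N(0,\Gamma)$ density. Poisson summation gives
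$$\Psi_\Gamma(\mu):=\mathrm{vol}(\Lambda)\sum_{s\in\Lambda}\phi_\Gamma(s-\mu)=\sum_\nu e^{-\nu^T\Gamma\nu/2}\cos(\nu^T\mu).$$

In particular, $\Psi_{\lambda I}(\mu)\le\Psi_{\lambda I}(0)$. Completing the square shows that each lattice symbol $S$ satisfies $\mathbb Ee^{tS}\le e^{\lambda t^2/2}$. Hence $\mathbb P(|S|>t)\le2e^{-t^2/2\lambda}$, and $\mathbb ES^4\le16\lambda^2$. Therefore $\mathbb E\|s_k\|^4\le16d^2\lambda^2=n^2$, which is (2).

Now consider one coordinate of the wardens' observation under $H_0$. With Gaussian jamming, the posterior of the jamming vector given an observation $w$ is $\mathcal N(\mu(w),\Gamma)$, where
$$\Gamma=(\lambda^{-1}I+H^TH)^{-1}.$$
By Bayes' rule, the density of $w$ under lattice jamming, divided by its density under Gaussian jamming, is $\Psi_\Gamma(\mu(w))/\Psi_{\lambda I}(0)$.

Put $\varepsilon=\sum_{\nu\ne0}e^{-\nu^T\Gamma\nu/2}$. Since $\Gamma\preceq\lambda I$, the denominator lies in $[1,1+\varepsilon]$, and the numerator lies in $[1-\varepsilon,1+\varepsilon]$. The ratio is thus within $2\varepsilon$ of one, so $\mathrm{TV}(\mathbb P_0,\mathbb P_0')\le d\varepsilon$. Adding Alice's independent signal cannot increase this distance. It remains to show that $d\varepsilon\to0$.

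Because $H\beta=0$, we have $\beta^T\Gamma^{-1}\beta=\|\beta\|^2/\lambda$. Cauchy–Schwarz and the assumption $\lambda\ge1$ give, respectively,
$$\nu^T\Gamma\nu\ge\frac{\lambda(\nu^T\beta)^2}{\|\beta\|^2},\qquad\nu^T\Gamma\nu\ge\frac{\|\nu\|^2}{1+\|H\|^2}.$$
By (9), there is a constant $c_1>0$, independent of $n$, such that for all $j\neq0$,
$$\tfrac12\nu^T\Gamma\nu\ge2c_1\big(\lambda\|j\|^{-2a}+\|j\|^2\big)\ge c_1\big(\lambda^{1/(a+1)}+\|j\|^2\big).$$
The last step follows by considering whether $\|j\|^2$ exceeds $\lambda^{1/(a+1)}$. Summing over $j$ gives $\varepsilon=O(\exp(-c_1\lambda^{1/(a+1)}))$. Since $\lambda=\Theta(n^{1/3})$, we obtain $d\varepsilon\to0$. $\square$

### D. Proof of Lemma 2

The function is real analytic on the connected set $\mathbb R^2\setminus\{w_1,\dots,w_N\}$. It suffices to show that $A=0$ if the function vanishes identically.

Multiplying by $|f-w_i|^\gamma$ and letting $f\to w_i$ gives $A_{ii}=0$.

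Identify $\mathbb R^2$ with $\mathbb C$, and put $q_i(z,z')=(z-w_i)(z'-\bar w_i)$. The identity says that
$$\sum_{i<j}A_{ij}\,q_i^{-\gamma/4}q_j^{-\gamma/4}=0$$
on the plane $z'=\bar z$. After a complex linear change of coordinates, this plane is $\mathbb R^2\subset\mathbb C^2$. The identity therefore holds in a complex neighborhood of one of its points. It continues analytically along every path in the connected set on which no $q_i$ vanishes. On every branch, $q_i^{-\gamma/4}$ has modulus $|q_i|^{-\gamma/4}$.

Fix $i<j$, and follow a path that ends along $(w_i+t,\bar w_j+t)$ as $t\downarrow0$. There $|q_i|$ and $|q_j|$ are $\Theta(t)$, while every other $|q_l|$ is $\Theta(1)$. The term with coefficient $A_{ij}$ has modulus $|A_{ij}|\,\Theta(t^{-\gamma/2})$. Every other term is $O(t^{-\gamma/4})$. Hence $A_{ij}=0$. $\square$

### E. Proof that alignment is almost surely possible for $K>N$

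We use the following consequence of the theorem of Kleinbock and Margulis [21]. Let $F_1,\dots,F_N$ be real analytic on a connected open subset of a Euclidean space. Suppose that $1,F_1,\dots,F_N$ are linearly independent over $\mathbb R$. Then at almost every point, the inequality
$$\Big|j_0+\sum_{i=1}^Nj_iF_i\Big|\le\|(j_1,\dots,j_N)\|^{-2N}$$
has only finitely many integer solutions with $(j_1,\dots,j_N)\ne0$.

Take $\mathcal T=\{1,\dots,N+1\}$. The vectors $h_k$, $k\in\mathcal T$, span $\mathbb R^N$ almost surely. Define
$$\beta_k=(-1)^k\det[h(f_l)]_{l\in\mathcal T\setminus\{k\}}.$$
Laplace expansion gives $\sum_{k\in\mathcal T}\beta_kh_k=0$.

The functions $G_k=\beta_kg(f_k)$ are analytic on the connected set $(\mathbb R^2\setminus\{w_1,\dots,w_N,f_{\rm b}\})^{N+1}$. They are linearly independent. To see this, fix the positions other than $f_k$ so that $\beta_k\ne0$, and let $f_k\to f_{\rm b}$. Then $G_k$ is unbounded, while every other $G_l$ stays bounded.

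By analyticity, the $G_k$ remain independent on each connected component of $\{G_{N+1}\ne0\}$. Apply the cited theorem there to $F_i=G_i/G_{N+1}$. Almost surely, none of the countably many nonzero integer combinations of the $G_k$ vanishes. The finitely many exceptional solutions can therefore be absorbed into the constant $a'$. This proves (9) with $a=2N$. $\square$
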